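\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\def\eps{\varepsilon}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\RR{{\mathbb R}}
\def\1{{\bf 1}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\bx{{\bf x}}
\def\bX{{\bf X}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\title{Necessary and sufficient conditions for biased voter models\\ to converge to stochastic PDEs on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
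Fan proved that biased voter models on a metric graph converge locally uniformly to a stochastic FKPP equation, provided that the graph satisfies volume doubling and a Poincar\'e inequality and that deme sizes are constant along edges. We remove these hypotheses and determine when the convergence holds, for arbitrary deme sizes and selection rates. On a compact graph with comparable meshes, the densities converge if and only if the selection measures $\beta_n$ and the noise measures $\gamma_n$ converge and $\sqrt{\gamma_n(B(x,r))}$ satisfies a uniform Dini condition. On infinite graphs the same conditions are necessary, and they are sufficient when the dual process does not explode. For example, on a lattice of mesh $1/L$, a single exceptional deme is compatible with convergence exactly when its size is much larger than $(\log L)^2$. We deduce this from a criterion for general electrical networks, which also covers fractals. Its proof rests on a two-sided comparison between heat equations driven by Poisson noise and by Gaussian noise.
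\end{abstract}

\section{Introduction}

The stochastic Fisher--Kolmogorov--Petrovsky--Piskunov (FKPP) equation
\begin{equation}\label{fkppR}
\partial_tu=\alpha\Delta u+\beta\,u(1-u)+\sqrt{\gamma\,u(1-u)}\,\dot W
\end{equation}
describes the local frequency of a favoured type under migration, selection and genetic drift. Its microscopic counterpart is the biased voter model (BVM), in which individuals live in finite colonies, called demes, and are replaced by offspring from nearby demes. Fan \cite[Theorem 1]{Fan} derived \eqref{fkppR} from the BVM when the habitat is a metric graph. The convergence there is locally uniform in space, so it controls the frequency in every deme and not only spatial averages.

That theorem concerns regular habitats. The graph must satisfy volume doubling and a Poincar\'e inequality, and its edge lengths must be bounded below. Deme sizes and selection rates are constant along each edge, and the migration rates across a vertex follow a prescribed asymptotic formula. Volume doubling excludes, for instance, every regular tree of degree at least three with unit edge lengths.

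\medskip\noindent
{\bf Main question and significance.} We ask which of these hypotheses are needed: {\it for which deme sizes, selection rates and habitats does the BVM have a locally uniform limit?} The answer involves two measures on the demes. The first, $\beta_n$, records the strength of selection. The second, $\gamma_n$, records genetic drift, and inside an edge it gives mass about $4\alpha/M$ to a deme of size $M$. Both measures must converge, and no local regularity is required of $\beta_n$. The only further local requirement is that
\[
\int_{\rm mesh}^{\delta}\sqrt{\gamma_n(B(x,r))}\,\frac{dr}{r}
\]
be uniformly small for small $\delta$. This quantity measures the severity of the population bottlenecks near $x$.

\medskip\noindent
{\bf Known results.} On $\RR$, equation \eqref{fkppR} was obtained from long range voter models by Mueller and Tribe \cite{MT} and from models with demes by Durrett and Fan \cite{DF}. Forien \cite{Forien} treated a neutral stepping stone model in a random environment. Gonz\'alez Casanova and Yang \cite{GY} recently obtained a large class of drift and noise coefficients from identical colonies on a one-dimensional lattice. These papers and \cite{Fan} give sufficient conditions. Where the convergence is locally uniform, tightness comes from moment bounds of Kolmogorov type. Uniqueness of the limit goes back to the duality of Shiga \cite{Shiga}; see also \cite{AT}.

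\medskip\noindent
{\bf More related work.} SPDE on graphs were introduced in \cite{CF}. On $\RR$, Z\"ahle \cite{Zahle} constructed continuous solutions of heat equations with singular drift and noise measures, under power-law bounds on the mass of small balls. For equations with Lipschitz coefficients on fractals and metric measure spaces, see Hambly and Yang \cite{HY} and Fan, Sun and Yang \cite{FSY}. For additive noise and L\'evy generators, spatial continuity was characterized in \cite{FKN}. For convergent sequences of electrical networks, Croydon \cite{Croydon} proved an invariance principle and Noda \cite{Noda} studied the convergence of collision measures.

\medskip\noindent
{\bf Mathematical contributions.}
\begin{enumerate}[leftmargin=*]
\item Theorem \ref{T1} replaces the hypotheses of \cite[Theorem 1]{Fan} by explicit conditions that are necessary and, up to non-explosion at infinity, sufficient. Corollary \ref{C1} lists all the coefficients that can appear in the limit.
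\item Theorem \ref{T2} does the same for general networks. Here the criterion is that the linear heat equation with Gaussian noise of intensity $\gamma_n$ stays uniformly small for a short time. Corollary \ref{C2} applies it to spaces such as the Sierpi\'nski gasket.
\item The main tool is Proposition \ref{P:PG}, which compares Poisson-driven and Gaussian-driven heat equations in both directions. In general, smallness of a Gaussian supremum does not imply smallness for a Poisson process with the same covariance. Here it does, because the heat kernel is positive and obeys a maximum principle.
\end{enumerate}

Sections \ref{S:SPDE} and \ref{S:BVM} define the equation and the particle system, and Section \ref{S:main} states the results. Sections \ref{S:HK} and \ref{S:PG} contain the heat kernel estimates and the comparison. Theorems \ref{T2} and \ref{T1} are proved in Sections \ref{S:Pf2} and \ref{S:Pf1}. The Appendix contains the proof of duality and two open problems.

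\section{Diffusions and SPDE on metric graphs}\label{S:SPDE}

Let $\Gamma$ be a metric graph whose edges are compact intervals of positive length or half-lines. We write $d$ for the path metric, $m$ for the length measure and $B(x,r)$ for closed balls. Given numbers $\alpha_e>0$, let $X$ be the diffusion associated with the form $\sum_e\alpha_e\int_e(\phi')^2\,dm$ on $L^2(m)$. Its generator is $\cL\phi=\alpha_e\phi''$ on the edge $e$, with the condition $\sum_{e\ni v}\alpha_e\partial_e\phi(v)=0$ at each vertex $v$. Here $\partial_e$ is the derivative pointing into $e$.

\begin{assumption}\label{A:graph}
The graph $\Gamma$ is connected, each vertex has finite degree, and $X$ is conservative.
\end{assumption}

Without conservativeness, even bounded solutions of the heat equation are not determined by their initial values.

\medskip\noindent
{\bf The equation.} More generally, let $X$ be a conservative Hunt process on a locally compact separable metric space $F$, with semigroup $P_t$ and a continuous symmetric transition density $p_t(x,y)$ with respect to a Radon measure $m$. For Radon measures $\beta$ and $\gamma$ on $F$ we consider
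\begin{equation}\label{spde}
\begin{aligned}
u_t(x)=P_tu_0(x)&+\int_0^t\!\!\int p_{t-a}(x,y)\,u_a(1-u_a)(y)\,\beta(dy)\,da\\
&+\int_0^t\!\!\int p_{t-a}(x,y)\sqrt{u_a(1-u_a)(y)}\;W_\gamma(da,dy),
\end{aligned}
\end{equation}
where $W_\gamma$ is a white noise with intensity $da\,\gamma(dy)$. We use its martingale formulation, which every continuous $[0,1]$-valued mild solution satisfies.

\begin{definition}\label{D:sol}
A continuous random field $u:[0,\infty)\times F\to[0,1]$ is a {\bf solution} of \eqref{spde} if the processes
\[
Z^{t,x}_s=P_{t-s}u_s(x)-P_tu_0(x)-\int_0^s\!\!\int p_{t-a}(x,y)\,u_a(1-u_a)(y)\,\beta(dy)\,da,\qquad 0\le s<t,
\]
are square integrable martingales in the filtration of $u$, and
\[
\langle Z^{t,x},Z^{t',x'}\rangle_s=\int_0^s\!\!\int p_{t-a}(x,y)\,p_{t'-a}(x',y)\,u_a(1-u_a)(y)\,\gamma(dy)\,da .
\]
\end{definition}

On a graph, an atom of $\beta$ at a vertex $v$ corresponds to the boundary condition $\sum_{e\ni v}\alpha_e\partial_eu(v)=-\beta(\{v\})\,u(1-u)(v)$.

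\section{Rescaled biased voter model}\label{S:BVM}

{\bf Networks.} Let $(S,d)$ be a locally compact separable metric space. For each $n$ let $V_n\subset S$ be a set of demes such that $K_n:=K\cap V_n$ is finite for every compact $K$. We are given weights $m_n(x)>0$ and symmetric conductances $c_n(x,y)\ge0$, with $c_n(x):=\sum_yc_n(x,y)<\infty$. Put
\[
\cE_n(\phi)=\frac12\sum_{x,y}c_n(x,y)(\phi(x)-\phi(y))^2,\qquad R_n(x,y)=\sup\{|\phi(x)-\phi(y)|^2:\cE_n(\phi)\le1\}.
\]
Thus $R_n$ is the effective resistance. Let $X^n$ be the minimal Markov chain that jumps from $x$ to $y$ at rate $c_n(x,y)/m_n(x)$, and let $\cL_n$ be its generator.

\medskip\noindent
{\bf Dynamics of BVM.} The deme $x$ contains $M_n(x)\ge1$ individuals, each of type $0$ or $1$. At rate $c_n(x,y)/m_n(x)$, each individual at $x$ copies the type of a uniformly chosen individual at $y$. At an additional rate $b_n(x,y)/m_n(x)$ it does the same, but only if the chosen individual has type $1$. Here $b_n\ge0$ and $\sum_yb_n(x,y)<\infty$. The fraction $u^n_t(x)$ of type $1$ at $x$ therefore jumps by $\pm1/M_n(x)$ at the rates
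\begin{equation}\label{rates}
\begin{aligned}
\lambda^+(x)&=\frac{M_n(x)}{m_n(x)}\sum_y(c_n+b_n)(x,y)\,u(y)(1-u(x)),\\
\lambda^-(x)&=\frac{M_n(x)}{m_n(x)}\sum_yc_n(x,y)\,u(x)(1-u(y)).
\end{aligned}
\end{equation}
By a BVM we mean any c\`adl\`ag process with these jump intensities and no simultaneous jumps. One exists because the rates are continuous on a compact state space. The {\bf selection measure} and the {\bf noise measure} are
\begin{equation}\label{measures}
\beta_n(x)=\sum_yb_n(x,y),\qquad \gamma_n(x)=\frac{2\,m_n(x)\,c_n(x)}{M_n(x)}.
\end{equation}

\medskip\noindent
{\bf The discretized graph.} For $S=\Gamma$ we use the demes $V_n=\Gamma^n$ of \cite{Fan}. Each edge $e$ carries at least two demes. They are spaced $1/L^e_n$ apart and have weight $m_n(x)=1/L_n^e$, and the deme next to an endpoint lies at a distance in $[1/L^e_n,2/L^e_n)$ from it. Consecutive demes of $e$ are joined by a conductance $C_n^e$. Any two demes next to the same vertex are also joined, and there are no other conductances. The bias $b_n(x,y)$ vanishes unless $x$ and $y$ are equal or joined.

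\begin{assumption}\label{A:disc}
For each edge, $L_n^e\to\infty$ and $C_n^e/L_n^e\to\alpha_e$. Each conductance across a vertex tends to infinity.
\end{assumption}

No rate and no uniformity over $\Gamma$ is assumed. We call the meshes {\it comparable} if $L^e_n/L^{\tilde e}_n$ is bounded in $n$ for each pair of adjacent edges. As in \cite{Fan}, we give each vertex the average value of $u^n_t$ over the demes next to it and interpolate linearly. Then $u^n$ has paths in $D([0,\infty),\mathcal C_{[0,1]}(\Gamma))$, where $\mathcal C_{[0,1]}(\Gamma)$ is the space of continuous $[0,1]$-valued functions with locally uniform convergence.

\medskip\noindent
{\bf General limits.} On other spaces we assume the following.

\begin{assumption}\label{A:net}
For every compact $K\subset S$:
\begin{enumerate}[label=(N\arabic*)]
\item $m_n$ converges vaguely to a Radon measure $m$. Its support $F$ has no isolated points and contains all accumulation points of sequences $x_n\in V_n$.
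\item $\lim_{\delta\to0}\limsup_n\max\{R_n(x,y):x,y\in K_n,\ d(x,y)\le\delta\}=0$.
\item There is a conservative Hunt process $X$ on $F$ such that, whenever $x_n\to x$, the walk $X^n$ started at $x_n$ converges in law in $D([0,\infty),S)$ to $X$ started at $x$.
\item $\sup\{d(x,y):x\in K_n,\ b_n(x,y)>0\}\to0$.
\end{enumerate}
\end{assumption}

If the walks can explode, (N3) refers to the walks stopped on leaving a sequence of compact sets that exhausts $S$. Lemma \ref{L:HK} shows that $X$ has a continuous symmetric density.

We call $(u^n)$ {\bf $\mathcal C$-tight} if, for all $T$ and all compact $K$,
\[
\lim_{\delta\to0}\limsup_n\E\sup\big\{|u^n_t(x)-u^n_{t'}(x')|:\ t,t'\le T,\ x,x'\in K_n,\ |t-t'|+d(x,x')\le\delta\big\}=0 .
\]
We write $u^n\Rightarrow u$ if $u$ is a continuous field on $[0,\infty)\times F$ and the fields can be coupled so that, almost surely, $u^n_{t_n}(x_n)\to u_t(x)$ whenever $(t_n,x_n)\to(t,x)$. This implies $\mathcal C$-tightness. Conversely, a $\mathcal C$-tight sequence has a convergent subsequence, by Skorokhod's representation theorem applied to the closures of the graphs of $u^n$. Initial conditions are deterministic, and $u_0^n\to f_0$ has the analogous meaning.

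\section{Main results}\label{S:main}

\subsection{Duality}

Suppose that, for every compact $K$,
\begin{equation}\label{kato}
\lim_{t\to0}\ \sup_{x\in F}\int_0^t\!\!\int_K\big[p_s(x,y)\,\beta(dy)+p_s(x,y)^2\,\gamma(dy)\big]\,ds=0 .
\end{equation}
As recalled in the Appendix, there are then continuous additive functionals $A$ of $X$, and $\Lambda$ of a pair $(X,X')$ of independent copies, such that for all measurable $\phi\ge0$
\begin{equation}\label{revuz}
\begin{aligned}
\E_x\int\phi(s,X_s)\,dA_s&=\iint\phi(s,y)\,p_s(x,y)\,\beta(dy)\,ds,\\
\E_{x,x'}\int\phi(s,X_s,X'_s)\,d\Lambda_s&=\iint\phi(s,y,y)\,p_s(x,y)\,p_s(x',y)\,\gamma(dy)\,ds.
\end{aligned}
\end{equation}
The {\bf dual} $\bx(t)=(x_i(t))_i$ is a finite system of particles that move as independent copies of $X$. Each particle splits in two at rate $dA$, and each unordered pair merges at rate $d\Lambda$. The dual is {\it non-explosive} if, from every finite configuration, only finitely many such events occur in finite time.

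\begin{lemma}[Duality]\label{L:dual}
Assume \eqref{kato}. If the dual is non-explosive, then every solution of \eqref{spde} satisfies
\[
\E\prod_i\big(1-u_t(x_i(0))\big)=\E\prod_i\big(1-u_0(x_i(t))\big),
\]
and solutions are unique in law. The dual is non-explosive if
\begin{equation}\label{khas}
\sup_{x\in F}\int_0^t\!\!\int_Fp_s(x,y)\,\beta(dy)\,ds<1\quad\text{for some }t>0,
\end{equation}
and in particular if $F$ is compact.
\end{lemma}

\subsection{Scaling limit of BVM on metric graphs}

\begin{theorem}\label{T1}
Let Assumptions \ref{A:graph} and \ref{A:disc} hold, and let $u^n_0\to f_0$ in $\mathcal C_{[0,1]}(\Gamma)$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $\beta_n$ converges vaguely to a Radon measure $\beta$.
\item[(b)] $\gamma_n$ converges vaguely to a Radon measure $\gamma$.
\item[(c)] For every compact $K\subset\Gamma$,
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \max_{x\in K_n}\int_{m_n(x)}^\delta\sqrt{\gamma_n(B(x,r))}\,\frac{dr}r=0 .
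\]
\end{enumerate}
\begin{enumerate}
\item[1.] Suppose that (a)--(c) hold. Then \eqref{kato} holds, $(u^n)$ is tight in $D([0,\infty),\mathcal C_{[0,1]}(\Gamma))$, and every limit point solves \eqref{spde} with $u_0=f_0$. If the dual is non-explosive, then $u^n$ converges in distribution to the unique solution.
\item[2.] Suppose that the meshes are comparable, that $f_0<1$ everywhere and that $f_0\not\equiv0$. If $u^n$ converges in distribution in $D([0,\infty),\mathcal C_{[0,1]}(\Gamma))$ to any limit, then (a)--(c) hold.
\end{enumerate}
\end{theorem}

Part 2 needs some restriction on $f_0$, since the constant states $0$ and $1$ are absorbing for all parameters.

\begin{remark}[Comparison with \cite{Fan}]\label{R:Fan}
Suppose that the edge lengths are bounded below and the $\alpha_e$ are bounded above and below. Then $X$ is conservative, because the time needed to cross an edge is stochastically bounded below.

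Suppose also that $\beta$ gives uniformly bounded mass to segments of length at most one. Then \eqref{khas} holds. Indeed, $\phi=\int_0^\infty e^{-s/t}p_s(x,\cdot)\,ds$ has integral $t$ and satisfies $\alpha_e\phi''=\phi/t-\delta_x$ inside the edges. Cut the edges into intervals $I$ of length comparable to $\sqrt t$. Summing the inequalities $\sup_I\phi\le C|I|^{-1}\int_I\phi+C|I|\,|\phi''|(\mathring I)$ gives $\int\phi\,d\beta\le C\sqrt t$.

In \cite{Fan}, all demes of $e$ have a common size $M^e_n$ with $4\alpha_eL^e_n/M^e_n\to\gamma_e$, and the conductances at the ends of $e$ are $O(L_n^e)$. So $\gamma_n\le Cm_n$ on compact sets, which gives (c), and (b) holds with $\gamma=\gamma_em$ on $e$. The conditions on the biases there give (a), with $\beta=\beta_em$ on $e$ plus bounded atoms at the vertices. Hence, up to the normalization of constants, Theorem \ref{T1} contains \cite[Theorem 1]{Fan} with volume doubling and the Poincar\'e inequality deleted. The conductances across vertices may also diverge arbitrarily slowly.
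\end{remark}

\begin{example}[One bottleneck]
Let all edges have mesh $1/L_n$, with conductances and deme sizes of order $L_n$, except for one deme near a fixed point, which has size $M^*_n$. This deme has $\gamma_n$-mass of order $1/M_n^*$. So (c) holds if and only if $M_n^*/(\log L_n)^2\to\infty$.
\end{example}

\begin{corollary}[The possible limits]\label{C1}
Let Assumption \ref{A:graph} hold. A pair of Radon measures $(\beta,\gamma)$ arises from a sequence of models satisfying Assumption \ref{A:disc} and (a)--(c) if and only if
\begin{equation}\label{dini}
\lim_{\delta\to0}\ \sup_{x\in K}\int_0^\delta\sqrt{\gamma(B(x,r))}\,\frac{dr}r=0\quad\text{for every compact }K.
\end{equation}
For every such pair and every $f_0\in\mathcal C_{[0,1]}(\Gamma)$, equation \eqref{spde} has a solution.
\end{corollary}

\subsection{Scaling limit of BVM on general networks}

Let $p^n_t(x,y)=\P_x(X^n_t=y)/m_n(y)$. For a compact set $K$ and independent Brownian motions $B_y$, define
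\[
G^{n,K}_t(x)=\sum_{y\in K_n}\sqrt{\gamma_n(y)}\int_0^tp^n_{t-s}(x,y)\,dB_y(s).
\]
For a field $U$ on $[0,\infty)\times V_n$ write $\|U\|_\eps=\sup_{0\le t\le\eps}\sup_{x\in V_n}|U_t(x)|$. The general form of (c) is
\begin{equation}\label{G}\tag{G}
\lim_{\eps\to0}\ \limsup_{n\to\infty}\ \E\|G^{n,K}\|_\eps=0\quad\text{for every compact }K.
\end{equation}

\begin{theorem}\label{T2}
Let Assumption \ref{A:net} hold, and let $u^n_0\to f_0$, where $f_0:F\to[0,1]$ is continuous.
\begin{enumerate}
\item[1.] Suppose that (a), (b) and \eqref{G} hold. Then \eqref{kato} holds, $(u^n)$ is $\mathcal C$-tight, and every limit point solves \eqref{spde} with $u_0=f_0$. If the dual is non-explosive, then $u^n\Rightarrow u$, the unique solution.
\item[2.] Suppose that $f_0(x)<1$ and $\sup_{t\ge0}P_tf_0(x)>0$ for all $x\in F$. If $u^n\Rightarrow u$ for some $u$, then (a), (b) and \eqref{G} hold.
\end{enumerate}
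\end{theorem}

\begin{corollary}\label{C2}
Let $S$ be compact, and let Assumption \ref{A:net}, (a) and (b) hold. Suppose that $M_n(x)/c_n(x)$ is bounded below by a positive constant. Suppose also that $m_n\{y:R_n(x,y)\le r\}\ge\psi(r)$ for all $n$, $x$ and $0<r\le1$, where $\psi:(0,1]\to(0,1]$ is increasing and $\int_0^1\sqrt{\log(1/\psi(s^2))}\,ds<\infty$. Then $u^n$ converges to the unique solution of \eqref{spde} whenever $u_0^n\to f_0$.
\end{corollary}

For example, take the level $n$ graph of the Sierpi\'nski gasket, with conductances $(5/3)^n$, weights $3^{-n}$ and deme sizes $\lceil(5/3)^n\rceil$. Here (N1)--(N3) and a polynomial bound $\psi$ are classical. The limit has $\gamma=8m$, and $\beta$ can be any finite measure.

\bigskip\noindent
{\bf\large Proofs.} From now on we omit the index $n$ from $m,c,b,M,\cE,R,p,u$ and $X$ when only discrete objects appear. We then write $P_t(x,y)=p_t(x,y)m(y)$, $M_y=M(y)$ and $q_y=c(y)/m(y)$. The letter $D$ denotes a relatively compact open set, $\tau_D$ its exit time, and $P^D,p^D$ the kernels killed at $\tau_D$. Constants $C,c_0,c_1$ are positive and independent of $n$, and may change from line to line. All estimates are for large $n$.

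\section{Uniform heat kernel estimates}\label{S:HK}

\subsection{General networks}

The next lemma uses standard resistance arguments; compare \cite{CH}.

\begin{lemma}\label{L:HK}
Let Assumption \ref{A:net} hold. Fix a compact set $K$ and $T,r,\eps>0$.
\begin{enumerate}[label=(\roman*)]
\item $\inf_D\limsup_n\max_{x\in K_n}\P_x(\tau_D\le T)=0$ and $\lim_{t\to0}\limsup_n\max_{x\in K_n}\P_x(\tau_{B(x,r)}\le t)=0$.
\item $\lim_{t\to0}\limsup_n\sup_{x\in V_n,\,y\in K_n}\int_0^tp_s(x,y)\,ds=0$.
\item $p_t(x,y)\le C/t$ and $|\partial_tp_t(x,y)|\le C/t^2$ for $x,y\in K_n$ and $t\le T$.
\item The limit process has a continuous symmetric density satisfying the Chapman--Kolmogorov equation, and $p^n_{t_n}(x_n,y_n)\to p_t(x,y)$ whenever $(t_n,x_n,y_n)\to(t,x,y)$ with $t>0$. The functions $(t,x)\mapsto P^n_t\phi(x)$ are asymptotically equicontinuous on $[\eps,T]\times K_n$, uniformly over $|\phi|\le1$.
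\item $\min_{y\in K_n}c(y)\to\infty$, $\ \sum_{y\in K_n}1/q_y\to0$, and $\sum_{x\in K_n}\sum_{y:\,d(x,y)>r}c(x,y)\le C$.
\item For $i=1,2$, every measure $\mu$ on $K_n$ satisfies $\mu(K_n)\le C\sup_x\int_0^\eps\sum_yp_s(x,y)^i\mu(y)\,ds$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every sequence $x_n\in K_n$ has a subsequence converging to a point of $F$. Both claims follow by contradiction from (N3), using tightness for the first and right continuity of the limit paths for the second.

(ii) Let $B$ be a finite set on which $R(y,\cdot)\le\rho$. Then $\phi(y)^2\le2\rho\,\cE(\phi)+2\|\phi\|_2^2/m(B)$. The function $\phi=\int_0^\infty e^{-s/t}p_s(y,\cdot)\,ds$ satisfies $\cE(\phi)+\|\phi\|_2^2/t=\phi(y)$. With the strong Markov property this gives
\begin{equation}\label{green}
\int_0^tp_s(x,y)\,ds\le\int_0^tp_s(y,y)\,ds\le2e\Big(\rho+\frac t{m(B)}\Big).
\end{equation}
Take $B=B(y,\delta)\cap V_n$. By (N2), $\rho$ is small for small $\delta$. By (N1), $m(B)$ is bounded below for fixed $\delta$.

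(iii) Since $p_t(y,y)$ decreases in $t$, \eqref{green} gives $p_t(y,y)\le C/t$. The claim now follows from the spectral theorem, which yields
\begin{equation}\label{spectral}
\begin{gathered}
p_t(x,y)^2\le p_t(x,x)\,p_t(y,y),\qquad t^2|\partial_tp_t(x,y)|^2\le p_{t/2}(x,x)\,p_{t/2}(y,y),\\
|p_t(x,y)-p_t(x',y)|^2\le R(x,x')\,\cE(p_t(\cdot,y))\le R(x,x')\,p_t(y,y)/t .
\end{gathered}
\end{equation}

(iv) By \eqref{spectral} and (N2), the kernels are locally bounded and asymptotically equicontinuous. By (N1) and (N3), each subsequential limit is a continuous density for the limit process, and there is at most one such density. Fatou's lemma gives $\|p_t(y,\cdot)\|_2^2\le p_{2t}(y,y)$ in the limit. So $y\mapsto p_t(y,\cdot)$ is weakly continuous in $L^2(m)$, and the Chapman--Kolmogorov equation extends from almost every point to every point. For the last claim, split the sum defining $P^n_t\phi(x)$ at a large set $D$ and use (i).

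(v) Since $F$ has no isolated points, for each $\delta>0$ and large $n$ every $y\in K_n$ has another deme $y'$ within distance $\delta$. Testing with $\1_{\{y\}}$ gives $c(y)\ge1/R(y,y')$, which proves the first claim. The second follows from $\sum_{K_n}1/q_y\le m(K)/\min_{K_n}c$.

For the third, let $r$ be small, let $z\in K$, and let $D$ be the open ball of radius $r/2$ about $z$. By (i) we can fix $t$ so that $\phi=P^D_t\1_D\ge1/2$ on $K_n\cap B(z,r/4)$. This function vanishes off $D$, and $\cE(\phi)\le m(D)/t$. So the total conductance from $K_n\cap B(z,r/4)$ to $D^c$ is bounded. Now cover $K$ by finitely many balls $B(z,r/4)$.

(vi) By (i) and symmetry there is a set $D$ with $\sum_{x\in D}p_s(x,y)m(x)\ge1/2$ for $y\in K_n$ and $s\le\eps$. Then also $\sum_{x\in D}p_s(x,y)^2m(x)\ge1/(4m(D))$. Integrate these inequalities against $ds\,\mu(dy)$.
\end{proof}

\subsection{Invariance principle on graphs}

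\begin{lemma}\label{L:inv}
Assumptions \ref{A:graph} and \ref{A:disc} imply Assumption \ref{A:net} with $S=F=\Gamma$.
\end{lemma}

\begin{proof}
A compact set meets finitely many edges. So (N1) and (N4) are clear, and (N2) follows by adding resistances along a path.

For (N3) we use \cite[Theorem 1.2 and Section 7]{Croydon} in the following form. Suppose that finite rooted networks, with their resistance metrics, their measures and maps into a fixed space, converge in the spatial Gromov--Hausdorff--Prokhorov sense to a compact resistance space with a measure of full support. Then the images of the walks converge in law to the image of the associated process.

Let $\Gamma'$ be a connected finite union of compact segments. Its demes form a network of fixed shape, in which the resistances of the segments converge and those across vertices vanish. Effective resistance is continuous in these finitely many parameters. So the resistance metrics converge uniformly to that of $\Gamma'$, and the theorem applies to $\Gamma'$. The walks and the diffusion on $\Gamma$ agree with those on $\Gamma'$ until they approach its boundary. Since $X$ is conservative, the probability that this happens before a given time is small when $\Gamma'$ is large.
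\end{proof}

\subsection{Discrete heat kernel on an edge}

Call a compact segment $\Sigma$ of an edge $e$ {\it short} if it can be prolonged inside $e$, beyond one of its ends, by twice its length. The other end may be a vertex. Every compact set is covered by finitely many short segments. Write $L=L^e_n$, and write $|x-y|$ for the distance along $e$.

\begin{lemma}\label{L:edge}
Let $\Sigma$ be short, let $x,x',y\in\Sigma_n$ and $s\le1$, and put $\rho_s=\sqrt s\vee L^{-1}$. Then
\begin{equation}\label{edgeupper}
p_s(x,y)\le\frac{C\rho_s}{\rho_s^2+|x-y|^2},\qquad|\partial_sp_s(x,y)|\le\frac C{s\rho_s},\qquad|p_s(x,y)-p_s(x',y)|^2\le\frac{C|x-x'|}{s^{3/2}} .
\end{equation}
If the meshes are comparable, then
\begin{equation}\label{edgelower}
p_s(x,y)\ge c_0/\sqrt s\qquad\text{for }L^{-2}\le s\le c_0\text{ and }|x-y|\le c_0\sqrt s .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{green} to the demes of $e$ within distance $\sqrt s$ of a given one, and note that $p_s\le L$ on $e$. With \eqref{spectral}, this gives $p_s\le C/\rho_s$ for all pairs of demes of $e$, and also the last two bounds in \eqref{edgeupper}.

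Next, start the walk at the centre of a lattice interval of radius $r$ inside an edge. Until it reaches an endpoint, its distance from the centre is a birth and death chain. The passage time of such a chain from its lowest state is a sum of independent exponential variables, whose rates are the eigenvalues of the killed chain \cite{Keilson}. The smallest is $2C^e_nL(1-\cos(\pi/(2rL)))\le C/r^2$. Therefore
\begin{equation}\label{exitdens}
\text{the time needed to reach an endpoint has a density bounded by }C/r^2.
\end{equation}
Let $r=|x-y|>0$. Since $\Sigma$ is short and $p$ is symmetric, we may assume that the interval of radius $r$ about $y$ lies in $e$. The strong Markov property gives $p_s(y,x)\le Cr^{-2}\int_0^sa^{-1/2}da\le C\sqrt s/r^2$. This completes \eqref{edgeupper}.

For \eqref{edgelower}, let $r=\kappa\sqrt s$ with $\kappa$ large, and let $s$ be so small that $B(x,r)$ contains at most one vertex. By comparability, all nearby meshes are at most $r/100$. Before it leaves $B(x,r)$, the walk must visit a deme of $B(x,3r/4)$ at distance at least $r/8$ from the vertices, and must then move a distance $r/16$ from it. By \eqref{exitdens} at the first such visit, $\P_x(\tau_{B(x,r)}\le s)\le C/\kappa^2\le1/2$. The Cauchy--Schwarz inequality now gives $p_s(x,x)\ge p_{2s}(x,x)\ge1/(4m(B(x,r)))\ge c_1/\sqrt s$. The last bound in \eqref{edgeupper} extends this to $|x-y|\le c_0\sqrt s$.
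\end{proof}

\section{Heat equations with Poisson and Gaussian noise}\label{S:PG}

Assumption \ref{A:net} is in force in this section and the next.

\subsection{Preliminaries}

A {\it noise} is a family $\nu=(\nu_y)$ of c\`adl\`ag functions starting from $0$, indexed by a finite set of demes. Its {\it field} is
\[
U_t(x)=\sum_y\int_0^tP_{t-s}(x,y)\,d\nu_y(s),
\]
where the integral is defined by parts. Let $U^D$ be the same expression with $P^D$ in place of $P$. The Markov property gives three facts.
\begin{enumerate}[label=(F\arabic*)]
\item If $H$ is the hitting time of the demes that carry the noise, then $U_t(x)=\E_x[U_{t-H}(X_H);H\le t]$. So, on an initial time interval, the suprema of $U$ and of $|U|$ may be taken over these demes.
\item $(U_{s+t}-P_tU_s)_{t\ge0}$ is the field of the noise $\nu(s+\cdot)-\nu(s)$.
\item $U^D_t(x)=U_t(x)-\E_x[U_{t-\tau_D}(X_{\tau_D});\tau_D\le t]$.
\end{enumerate}

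We use the following results on a centred separable Gaussian process $(G_i)$ that vanishes at some index and has canonical metric $\varrho$; see \cite{Tal} and \cite[Chapters 3, 11 and 12]{LT}.
\begin{itemize}[leftmargin=*]
\item {\it Majorizing measures.} There is a probability measure $\pi$ on the index set such that
\[
\sup_i\int_0^\infty\sqrt{\log(1/\pi(B_\varrho(i,\eta)))}\,d\eta\le C\,\E\sup|G_i|.
\]
\item {\it Talagrand's comparison.} If a centred separable process $Y$ vanishes at the same index and $Y_i-Y_j$ has sub-Gaussian norm at most $\varrho(i,j)$, then $\E\sup|Y_i|\le C\,\E\sup|G_i|$.
\item {\it Dudley's bound.} $\E\sup|G_i|\le C\int_0^\infty\sqrt{\log N(\eta)}\,d\eta$, where $N(\eta)$ is the covering number.
\item {\it Concentration.} $\sup|G_i|-\E\sup|G_i|$ is sub-Gaussian with variance proxy $\sup\Var G_i$.
\end{itemize}

Fix a compact set $K$. Then $G=G^{n,K}$ is the field of the noise $\sqrt{2q_y/M_y}\,B_y$, $y\in K_n$. By Jensen's inequality and the triangle inequality, the property in \eqref{G} passes to subsets and to finite unions. By (F2), $\E\|G\|_{2\eps}\le2\,\E\|G\|_\eps$.

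Let $\sigma(\delta)^2=\sup_x\Var G_\delta(x)$. By (F2), the variables $G_{(j+1)\delta}(x)-P_\delta G_{j\delta}(x)$, $0\le j<\lfloor\eps/\delta\rfloor$, are independent copies of $G_\delta(x)$, and they are bounded by $2\|G\|_\eps$. Hence
\begin{equation}\label{sudakov}
\sigma(\delta)\sqrt{\log(1/\delta)}\le C\,\E\|G\|_\eps\qquad\text{for }\delta\le\eps^2\le1/4 .
\end{equation}
Since $P_a(y,y)\ge e^{-q_ya}$, we have $\sigma(1/q_y)^2\ge1/(2M_y)$. Together with Lemma \ref{L:HK}(v) and (vi), this shows that
\begin{equation}\label{Gcons}
\text{\eqref{G} implies}\qquad\min_{y\in K_n}\frac{M_y}{\log q_y}\to\infty\quad\text{and}\quad\gamma_n(K)\le C.
\end{equation}

The next lemma replaces the noise of the BVM by Poisson noise. It is a counting process version of the mean comparison principle of Hajek \cite{Hajek}; see also \cite{ABP}. A tilde denotes compensation.

\begin{lemma}\label{L:thin}
Let $(Q_i)$ be finitely many counting processes with bounded intensities $\lambda_i(s)$ and no common jumps. Let $(N_i)$ be independent Poisson processes with constant rates $\kappa_i\ge0$. Let $\Psi$ be a supremum of absolute values of linear functionals of the kind used to define fields.
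\begin{enumerate}[label=(\roman*)]
\item If $\lambda_i\le\kappa_i$ for all $i$, then $\E\Psi(\tilde Q)\le\E\Psi(\tilde N)$.
\item If $\lambda_i\ge\kappa_i$ for all $i$, then $\E\Psi(\tilde Q)\ge\E\Psi(\tilde N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counting processes with constant intensities and no common jumps are independent Poisson processes. Moreover, every square integrable function of them is a constant plus a sum of stochastic integrals against the compensated processes \cite{Bremaud}.

In case (i), construct $N_i$ by adding to $Q_i$ points of intensity $\kappa_i-\lambda_i$, drawn from an independent Poisson random measure. Then $\E[\tilde N\mid Q,\lambda]=\tilde Q$. In case (ii), construct $N_i$ by keeping each point of $Q_i$ with probability $\kappa_i/\lambda_i$. The martingale $\tilde Q_i-\tilde N_i$ has no jumps in common with $N$, so it is orthogonal to all the stochastic integrals above. Thus $\E[\tilde Q\mid N]=\tilde N$. In both cases apply Jensen's inequality.
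\end{proof}

\begin{lemma}\label{L:dom}
Let $N_i$ be independent Poisson variables with means $\mu_i\ge\theta>0$, and let $g_i$ be independent standard normal variables. For finitely many vectors $v_i$ in a normed space,
\[
\E\Big\|\sum_i\sqrt{\mu_i}\,g_iv_i\Big\|\le C_\theta\,\E\Big\|\sum_i(N_i-\mu_i)v_i\Big\| .
\]
\end{lemma}

\begin{proof}
Let $(N_i^*)$ be an independent copy of $(N_i)$. Stirling's formula gives, for $a>0$,
\[
\P(|N_i-N_i^*|>a\sqrt{\mu_i})\ge\P(N_i^*\le\mu_i)\,\P(N_i>\mu_i+a\sqrt{\mu_i})\ge c_\theta e^{-2a^2}\ge c_\theta\,\P(|g_i|/2>a).
\]
For independent symmetric variables, domination of tails up to a factor implies domination of the expected norms of such sums up to the same factor \cite[Lemma 4.6]{LT}. The triangle inequality then removes $N^*$.
\end{proof}

\subsection{The comparison}

Fix $\theta>0$. Let $N_y$, $y\in K_n$, be independent Poisson processes of rates $\theta M_yq_y$, and let $\Pi$ be the field of the noise $\tilde N_y/M_y$.

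\begin{prop}\label{P:PG}
Fix $\eps\in(0,1/2]$, and suppose that $\gamma_n(K)$ is bounded. There is a constant $C_\theta$, depending only on $\theta$, such that the following hold as $n\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\E\|\Pi\|_\eps$ is bounded, then $\E\|G\|_\eps\le C_\theta\,\E\|\Pi\|_\eps+o(1)$.
\item If \eqref{G} holds, then for any fixed number of independent copies $\Pi^{(j)}$ and $G^{(j)}$,
\[
\E\max_j\|\Pi^{(j)}\|_\eps\le C_\theta\,\E\max_j\|G^{(j)}\|_\eps+o(1).
\]
\end{enumerate}
\end{prop}

We cut time into blocks. Block averages of the two noises can be compared directly, and the fluctuations inside blocks are negligible. The main difficulty, treated in Step 6, comes from the rare blocks that contain too many Poisson points.

\begin{proof}
{\bf Notation.} To $(t,x)$ associate the kernel $f(s,y)=P_{t-s}(x,y)\1_{\{s\le t\}}$. Write $G(f)$ and $\Pi(f)$ for the integrals of $f$ against the two noises over $s\ge0$, and put
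\[
|f|^2=\Var G(f)=\sum_{y\in K_n}\frac{2q_y}{M_y}\int_0^\infty f(s,y)^2\,ds .
\]
Suprema over $f$ are over $t\le\eps$ and $x\in V_n$. Divide the demes into the classes
\[
\cK_k=\{y\in K_n:\ 2^k\le\log q_y<2^{k+1}\}.
\]
A subscript $k$ on a field restricts its noise to $\cK_k$. By Lemma \ref{L:HK}(v), $\#\cK_k\le\exp(2^{k+1})$, and the smallest index $k_n$ of a nonempty class tends to infinity.

For $y\in\cK_k$, a {\it long block} is an interval $J=[j/q_y,(j+1)/q_y)$, and $J^-$ denotes the preceding one. Each long block is divided into $\ell_k=2^{\lfloor k/2\rfloor}$ {\it short blocks} $I$ of length $h_y=1/(\ell_kq_y)$. The mean of $N_y(I)$ is $\mu_y=\theta M_y/\ell_k$. Let $\bar f$ and $\hat f$ be the averages of $f(\cdot,y)$ over short and long blocks respectively. Since $P_{a+a'}(x,y)\ge e^{-q_ya'}P_a(x,y)$, we have
\begin{equation}\label{envelope}
0\le f(s,y)\le e^2\hat f(J^-,y)\qquad\text{for }s\in J.
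\end{equation}

\medskip\noindent
{\bf Step 1: a variance bound.} Under either hypothesis, for all small $\delta$ and all $x$,
\begin{equation}\label{var}
\sum_{y\in K_n:\ q_y\ge1/\delta}\frac{q_y}{M_y}\int_0^\delta P_a(x,y)^2\,da\le\frac C{\log(1/\delta)} .
\end{equation}
In case (ii) this follows from \eqref{sudakov}. In case (i), let $f$ be the kernel of $(2\delta,x)$. By (F2), the expected maximum of $\lfloor\eps/(2\delta)\rfloor$ independent copies of $|\Pi(f)|$ is at most $2\,\E\|\Pi\|_\eps$. Conditioning each copy on its counts in long blocks replaces $f$ by $\hat f$. Lemma \ref{L:dom} then gives $|\hat f|\sqrt{\log(1/\delta)}\le C$. For $q_y\ge1/\delta$, \eqref{envelope} gives $\int_\delta^{2\delta}f(s,y)^2ds\le e^4\int_0^\infty\hat f(s,y)^2ds$, and \eqref{var} follows.

Taking $x=y$ and $\delta=1/q_y$ in \eqref{var}, we get
\begin{equation}\label{Mlarge}
M_y\ge c_02^k\quad\text{and}\quad\mu_y\ge c_02^{k/2}\qquad\text{for }y\in\cK_k .
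\end{equation}

\medskip\noindent
{\bf Step 2: kernels vary little on short blocks.} We claim that for $x\in\cK_k$,
\begin{equation}\label{osc}
O_k(f):=\sum_{y\in\cK_k}\frac{q_yh_y}{M_y}\sum_I\big(\osc_If(\cdot,y)\big)^2\le C\,2^{-3k/2}.
\end{equation}
Let $\delta=\exp(-2^{k-2})$, so that $h_y\le1/q_y\le\delta$. Let $\phi(a)=P_a(x,y)\1_{\{a\ge0\}}$. Since $(\phi^2)'\ge-2q_y\phi^2$, the total variation of $\phi^2$ on $(-\infty,2\delta]$ is at most
\[
\phi(2\delta)^2+4q_y\int_0^{2\delta}\phi^2\le Cq_y\int_0^{3\delta}\phi^2 .
\]
Also $(\osc\phi)^2\le\osc(\phi^2)$, because $\phi\ge0$. By \eqref{var}, the blocks that meet $[t-\delta,t]$ therefore contribute at most $C\ell_k^{-1}2^{-k}$ to $O_k(f)$.

On later blocks $f$ vanishes. There are at most $C/h_y$ earlier blocks, and by Lemma \ref{L:HK}(iii) the oscillation on each is at most $Ch_ym(y)\delta^{-2}$. They contribute at most $C\gamma_n(K)\,\delta^{-4}\max_{\cK_k}h_y^2\le C\exp(-2^k)$. This proves \eqref{osc}.

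\medskip\noindent
{\bf Step 3: from one point to the supremum.} Let $\kappa=\exp(-2^{k+3})$. Let $\omega_k$ be the largest absolute increment of $N_y/M_y$ or of $\sqrt{2q_y/M_y}\,B_y$, over $y\in\cK_k$ and subintervals of $[0,2]$ of length at most $\kappa$. Then
\begin{equation}\label{omega}
\E\,\omega_k\le C\,2^{-k/2}.
\end{equation}
To see this, use a time grid of mesh $\kappa$. There are at most $\exp(C2^k)$ pairs of a deme and a grid interval, and $q_y\kappa\le\exp(-6\cdot2^k)$. This settles the Brownian part. For a Poisson increment $\Delta$ of $N_y/M_y$ and $a=2^{3k/2}$, \eqref{Mlarge} gives $\log\E e^{a\Delta}\le\theta q_y\kappa\,a\,e^{a/M_y}\le1$. So the expected maximum is at most $C2^k/a$.

Call a noise on $\cK_k$, started at time $0$ or $-\eps$, {\it tame} if its oscillation on each grid interval before time $\eps$ is at most $C(\omega_k+2^{-k/2})$. All noises below are tame. They are obtained from the original ones by deleting points, averaging over blocks (which are longer than $\kappa$), shifting in time and subtracting means.

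We claim that the field $U$ of a tame noise has the following property:
\begin{equation}\label{tame}
\begin{gathered}
\text{if}\quad\E e^{\lambda U_t(x)}\le\exp(C\lambda^22^{-3k/2})\ \text{ for all }\lambda\ge0,\ t\le\eps,\ x\in\cK_k,\\
\text{then}\quad\E\sup_{t\le\eps,\ x\in V_n}U_t(x)\le C\,2^{-k/4}.
\end{gathered}
\end{equation}
Only upper bounds are assumed and asserted here. Let $U^*\ge0$ be the supremum. For $x\in\cK_k$ we have $dU_t(x)=\cL_nU_t(x)\,dt+d\nu_x(t)$. If $t'$ is the grid time preceding $t$, it follows that
\[
U_t(x)\le e^{-q_x(t-t')}U_{t'}(x)+q_x\kappa\,U^*+\int_{t'}^te^{-q_x(t-s)}\,d\nu_x(s).
\]
Since $q_x\kappa\le1/2$, (F1) gives $U^*\le2\max U_{t'}(x)^++C(\omega_k+2^{-k/2})$, where the maximum is over at most $\exp(C2^k)$ grid points. Its expectation is at most $C(2^k2^{-3k/2})^{1/2}$, which proves \eqref{tame}.

\medskip\noindent
{\bf Step 4: proof of (i).} The process $G_k(f-\bar f)$ is the field of a tame noise, and its variance is at most $2O_k(f)$. By \eqref{osc} and \eqref{tame}, applied with both signs,
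\[
\E\sup|G(f-\bar f)|\le C\sum_{k\ge k_n}2^{-k/4}\to0 .
\]
The conditional expectation of $\Pi(f)$ given the counts in short blocks is $\Pi(\bar f)$. By \eqref{Mlarge} and Lemma \ref{L:dom}, $\E\sup|G(\bar f)|\le C_\theta\,\E\sup|\Pi(\bar f)|\le C_\theta\,\E\|\Pi\|_\eps$. This proves (i).

\medskip\noindent
{\bf Step 5: ordinary blocks.} Now assume \eqref{G}. Call a short block {\it crowded} if $N_y(I)>2\mu_y$. Let $N''_y$ consist of the points in crowded blocks, and $N'_y$ of the remaining points. Both have constant mean density. Subtracting the means gives a decomposition $\Pi=\Pi'+\Pi''$.

We have $|N'_y(I)-\mu_y|\le\mu_y$, and $\P(|N_y'(I)-\mu_y|\ge a)\le3e^{-a^2/(3\mu_y)}$ for $a\le\mu_y$. So the centred counts are independent and have sub-Gaussian norm at most $C\sqrt{\mu_y}$. Hence $\Pi'(\bar f_1)-\Pi'(\bar f_2)$ has sub-Gaussian norm at most $C_\theta|f_1-f_2|$. Talagrand's comparison, applied to all the copies together, gives
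\begin{equation}\label{ordinary}
\E\max_j\sup|\Pi'^{(j)}(\bar f)|\le C_\theta\,\E\max_j\|G^{(j)}\|_\eps .
\end{equation}
Given the counts, the points of $N'_y$ are independent and uniform in their blocks, with at most $2\mu_y$ points in each. By Hoeffding's inequality, $\Pi'_k(f-\bar f)$ is sub-Gaussian with variance proxy $CO_k(f)$. As in Step 4, $\E\sup|\Pi'(f-\bar f)|\to0$.

\medskip\noindent
{\bf Step 6: crowded blocks.} It remains to show that $\E\sup|\Pi''(f)|\to0$. For a long block $J\subset[0,\infty)$ at $y\in\cK_k$, put $\xi_{y,J}=N''_y(J)/M_y$. These variables are independent. A Poisson variable $N$ with mean $\mu$ satisfies $\E[e^{N/10};N>2\mu]\le e^{-\mu/6}$, by the Chernoff bound. With \eqref{Mlarge} this gives
\begin{equation}\label{xi}
\E e^{M_y\xi_{y,J}/10}\le(1+e^{-\mu_y/6})^{\ell_k}\le1+2^{-k},\qquad\text{and hence}\qquad\E\,\xi_{y,J}^2\le\frac{C\,2^{-2k}}{M_y} .
\end{equation}
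Define
\[
\Phi(f)=e^2\sum_{y,J}\hat f(J^-,y)\,(\xi_{y,J}-\E\xi_{y,J}).
\]
This is the field of a noise started at time $-\eps$. Let $|f|_*$ be defined like $|f|$, with the integral taken from $-\eps$. It is the canonical norm of the Gaussian process $G_{t+\eps}(x)$, whose expected supremum for $t\le\eps$ is bounded. In particular $|f|_*\le C$.

We first show that $\Phi$ nearly dominates $|\Pi''|$. For either sign,
\[
\pm\Pi''_k(f)-\Phi_k(f)=\sum_{y\in\cK_k}\sum_J(\E\Upsilon_{y,J}-\Upsilon_{y,J}),\qquad\Upsilon_{y,J}=e^2\hat f(J^-,y)\,\xi_{y,J}\mp\frac1{M_y}\int_Jf\,dN''_y .
\]
By \eqref{envelope}, $0\le\Upsilon_{y,J}\le2e^2\hat f(J^-,y)\,\xi_{y,J}$. Every nonnegative variable $\Upsilon$ satisfies $\E e^{\lambda(\E\Upsilon-\Upsilon)}\le\exp(\lambda^2\E\Upsilon^2/2)$ for $\lambda\ge0$. Since $\sum_J\hat f(J^-,y)^2\le q_y\int_{-\eps}^\infty f(s,y)^2ds$, \eqref{xi} gives $\sum_{y,J}\E\Upsilon_{y,J}^2\le C2^{-2k}|f|_*^2$. So \eqref{tame} applies to $\pm\Pi''_k-\Phi_k$. Summing over $k$, we obtain
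\begin{equation}\label{dominate}
\E\sup|\Pi''(f)|\le\E\sup|\Phi(f)|+o(1).
\end{equation}

To bound $\Phi$, fix $\eta>0$ and split each $\xi$ into $\xi\1_{\{\xi\le\eta\}}$ and $\xi\1_{\{\xi>\eta\}}$. By \eqref{xi}, $\P(\xi_{y,J}>a)\le2\exp(-M_ya^2/(10\eta))$ for $a\le\eta$. The first parts therefore have sub-Gaussian norm at most $C\sqrt{\eta/M_y}$. The corresponding part of $\Phi$ has sub-Gaussian increments for the norm $C\sqrt\eta\,|\cdot|_*$, so its expected supremum is at most $C\sqrt\eta$ by Talagrand's comparison. Since $0\le f\le1$, the expected supremum of the other part is at most
\[
C\sum_{y\in K_n}\sum_{J\subset[0,2]}\E[\xi_{y,J};\xi_{y,J}>\eta]\le C\sum_{y\in K_n}q_ye^{-\eta M_y/20}\le C\sum_{y\in K_n}\frac1{q_y}\to0,
\]
where we used \eqref{Gcons}. Letting $\eta\to0$ shows that the right side of \eqref{dominate} tends to zero. Together with Step 5, this proves (ii).
\end{proof}

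\section{Proof of Theorem \ref{T2}}\label{S:Pf2}

\subsection{Green's function representation}

By \eqref{rates},
\[
du_s(y)=\cL_nu_s(y)\,ds+\frac{\tilde\beta_s(y)}{m(y)}\,ds+d\mathcal N_y(s),\qquad\tilde\beta_s(y)=\sum_zb(y,z)\,u_s(z)(1-u_s(y)).
\]
Here $M_y\mathcal N_y$ is the compensated number of upward jumps at $y$ minus the compensated number of downward jumps. These martingales are orthogonal, and $d\langle\mathcal N_y\rangle_s=m(y)^{-2}\tilde\gamma_s(y)\,ds$, where
\[
\tilde\gamma_s(y)=\frac{m(y)}{M_y}\Big[\sum_zc(y,z)\big(u_s(y)+u_s(z)-2u_s(y)u_s(z)\big)+\tilde\beta_s(y)\Big].
\]
Let $w$ be the field of the noise $(\mathcal N_y)_{y\in D}$. Variation of constants on the finite set $D\cap V_n$ gives
\begin{equation}\label{duhamel}
u_t(x)=\E_x\big[u_{t-t\wedge\tau_D}(X_{t\wedge\tau_D})\big]+\int_0^t\sum_yp^D_{t-s}(x,y)\,\tilde\beta_s(y)\,ds+w^D_t(x),
\end{equation}
where $\E_x$ acts only on the walk.

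Nothing has been assumed about $\beta_n$ and $\gamma_n$ at infinity, so distant demes have to be controlled by the bound $0\le u\le1$ alone. For $s\le t$ put
\[
A^{n,t,x}_s=\int_0^s\sum_yp_{t-a}(x,y)\,\tilde\beta_a(y)\,da,\qquad Z^{n,t,x}_s=\sum_y\int_0^sP_{t-a}(x,y)\,d\mathcal N_y(a).
\]

\begin{lemma}\label{L:tails}
The fourth moments of $A^{n,t,x}_t$ and $\sup_s|Z^{n,t,x}_s|$, and the second moment of $\langle Z^{n,t,x}\rangle_t$, are bounded by an absolute constant. For every $D$, with $\eta=\P_x(\tau_D\le t)$,
\begin{gather*}
\big|P_{t-s}u_s(x)-P_tu_0(x)-A^{n,t,x}_s-Z^{n,t,x}_s\big|\le\eta,\\
\E\int_0^t\sum_{y\notin D}\big[p_{t-a}(x,y)\,\tilde\beta_a(y)+p_{t-a}(x,y)^2\,\tilde\gamma_a(y)\big]\,da\le C\eta .
\end{gather*}
\end{lemma}

\begin{proof}
Suppose that a submartingale with values in $[0,\rho]$ has a continuous increasing part $A$ and martingale part $Z$. The energy inequality $\E A_t^j\le j!\,\rho^j$ and the Burkholder--Davis--Gundy inequality give
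\begin{equation}\label{energy}
\E A_t^4+\E\sup_{s\le t}Z_s^4+\E\langle Z\rangle_t^2\le C\rho^4 .
\end{equation}
Let $Y^D_s=P^D_{t-s}u_s(x)$, and define $A^D$ and $Z^D$ as above but with killed kernels. Then $Y^D=Y^D_0+\Theta^D+A^D+Z^D$, where
\[
\Theta^D_s=\int_0^s\sum_{y\in D}\sum_{z\notin D}p^D_{t-a}(x,y)\,c(y,z)\,u_a(z)\,da
\]
is increasing and at most $\eta$. Apply \eqref{energy} with $\rho=1$ and let the domain increase to $S$. This gives the moment bounds and the first inequality.

For $D'\supset D$ we have $0\le Y^{D'}-Y^D\le\eta$. So $Y^{D'}-Y^D+\Theta^D$ is a submartingale with values in $[0,2\eta]$. Its increasing part dominates $A^{D'}-A^D$, and its martingale part is $Z^{D'}-Z^D$. Apply \eqref{energy}, keep only the terms with $y\notin D$, and let $D'$ increase to $S$.
\end{proof}

\subsection{Tightness}

\begin{prop}\label{P:tight}
If $u_0^n\to f_0$, the $\beta_n$ are bounded on compact sets, and \eqref{G} holds, then $(u^n)$ is $\mathcal C$-tight.
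\end{prop}

\begin{proof}
Fix $T$ and a compact set $K\subset D$. For $0\le j\le T/\eps$, let $w^{(j)}$ be the field of the noise $(\mathcal N_y)_{y\in D}$ restarted at time $j\eps$, and put $\Omega_\eps=\max_j\|w^{(j)}\|_\eps$.

By Lemma \ref{L:HK}(v), $\beta_n(y)\le c(y)$ on $D$, so $\lambda^\pm(y)\le2M_yq_y$ there. Apply Lemma \ref{L:thin}(i) separately to the upward and the downward jumps. Then apply Proposition \ref{P:PG}(ii) on $\bar D$ with $\theta=2$, followed by Gaussian concentration and \eqref{sudakov}. With $G=G^{n,\bar D}$ and small $\eps$, we get
\[
\limsup_n\E\,\Omega_\eps\le C\limsup_n\Big(\E\|G\|_\eps+\sigma(\eps)\sqrt{\log(1+T/\eps)}\Big)\le C\limsup_n\E\|G\|_{\sqrt\eps}\,,
\]
where $C$ does not depend on $\eps$. The right side tends to $0$ as $\eps\to0$.

Now restart \eqref{duhamel} at time $j\eps$ and use (F2) and (F3). For $x\in K_n$ and $j\eps\le t\le(j+3)\eps\wedge T$,
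\[
|u_t(x)-P_{t-j\eps}u_{j\eps}(x)|\le\P_x(\tau_D\le3\eps)+\beta_n(D)\max_{y\in D}\int_0^{3\eps}p_s(x,y)\,ds+6\,\Omega_\eps .
\]
By Lemma \ref{L:HK}(i) and (ii), the expected maximum of the right side vanishes as $n\to\infty$ and then $\eps\to0$.

Let $t\le t'\le t+\eps$. If $t\ge\eps$, choose $j$ so that $t-j\eps$ and $t'-j\eps$ lie in $[\eps,3\eps]$, and use the equicontinuity in Lemma \ref{L:HK}(iv). If $t<\eps$, take $j=0$, and use Lemma \ref{L:HK}(i) and $u_0^n\to f_0$.
\end{proof}

\subsection{Limiting martingale problem}\label{SS:limit}

Assume (a), (b) and \eqref{G}. Condition \eqref{kato} follows from Fatou's lemma, Lemma \ref{L:HK}(ii) and (iv), and \eqref{sudakov}.

Suppose that $u^n\Rightarrow u$ along a subsequence, and realize the convergence almost surely. By (N4), for every compact $K$ and locally uniformly in $s$,
\[
\sum_{y\in K_n}\big|\tilde\beta_s(y)-\beta_n(y)\,u^n_s(1-u^n_s)(y)\big|\to0 .
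\]
By Lemma \ref{L:HK}(v), for each small $r$,
\[
\sum_{y\in K_n}\big|\tilde\gamma_s(y)-\gamma_n(y)\,u^n_s(1-u^n_s)(y)\big|\le\gamma_n(K)\max_{y\in K_n,\ d(y,z)\le r}|u^n_s(y)-u^n_s(z)|+\frac{C_r}{\min_{K_n}M_y} .
\]
By \eqref{Gcons}, this vanishes as $n\to\infty$ and then $r\to0$.

Fix $s<t\wedge t'$, $x_n\to x$ and $x_n'\to x'$. Insert a continuous compactly supported cutoff in the variable $y$ into each of
\[
P^n_{t-s}u^n_s(x_n),\qquad A^{n,t,x_n}_s,\qquad\langle Z^{n,t,x_n},Z^{n,t',x_n'}\rangle_s .
\]
By Lemma \ref{L:HK}(iv) and vague convergence, these quantities converge almost surely to their counterparts in Definition \ref{D:sol}, with the same cutoff. Lemma \ref{L:HK}(i) and the tail bound in Lemma \ref{L:tails} show that the cutoff can be removed in $L^1$, uniformly in large $n$. By Fatou's lemma it can be removed in the limit too.

Hence $Z_s^{n,t,x_n}\to Z_s^{t,x}$ in probability, and the brackets converge as well. The moment bounds in Lemma \ref{L:tails} give uniform integrability, so the martingale identities pass to the limit. Thus $u$ is a solution. With Proposition \ref{P:tight} and Lemma \ref{L:dual}, this proves part 1 of Theorem \ref{T2}.

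\subsection{Necessity}

Assume the hypotheses of part 2, and fix $x_0\in F$.

\medskip\noindent
{\bf A region where both types are present.} Lemma \ref{L:tails} and $A^{n,t,x}\ge0$ give $\E u_t(x_0)\ge P_tf_0(x_0)$. So the continuous process $u_t(x_0)$ starts below $1$ and, with positive probability, is positive at some time. Hence there is a deterministic time $t_0$ with
\begin{equation}\label{hetero}
\E\big[u_{t_0}(1-u_{t_0})(x_0)\big]>0 .
\end{equation}
We can therefore find $\eta>0$ and an open ball $D$ about $x_0$ such that the events $\{2\eta\le u^n_{t_0}\le1-2\eta\text{ on }D\}$ have probabilities bounded below. Condition on these events and shift time by $t_0$. The resulting processes, again called $u^n$, are $\mathcal C$-tight BVMs with random initial conditions. Formula \eqref{duhamel} and Lemma \ref{L:tails} still hold for them.

Let $\tau$ be the first time at which $u^n$ leaves $[\eta,1-\eta]$ somewhere in $D$. By $\mathcal C$-tightness,
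\begin{equation}\label{tau}
\lim_{\eps\to0}\limsup_n\P(\tau\le\eps)=0 .
\end{equation}
Let $K\subset D$ be a compact neighbourhood of $x_0$, and let $\theta=\eta^2/2$. By Lemma \ref{L:HK}(v), at least half of the conductance at each $y\in K_n$ leads into $D$. Using also (N4), we have before time $\tau$
\begin{equation}\label{ratelower}
\lambda^+(y)\ge\theta M_yq_y,\qquad\tilde\gamma_s(y)\ge\tfrac\theta2\,\gamma_n(y),\qquad\tilde\beta_s(y)\ge\eta^2\beta_n(y),\qquad y\in K_n .
\end{equation}
The moment bounds in Lemma \ref{L:tails}, with \eqref{tau} and Lemma \ref{L:HK}(vi), show that $\beta_n(K)$ and $\gamma_n(K)$ are bounded. Since $x_0$ was arbitrary, $\beta_n$ and $\gamma_n$ are bounded on every compact set.

\medskip\noindent
{\bf Condition \eqref{G}.} By \eqref{duhamel} and \eqref{green}, $\|w^D\|_1$ is now bounded by a deterministic constant. Write $\|\cdot\|_{\eps,K}$ for the supremum norm on $[0,\eps]\times K_n$. Formula \eqref{duhamel}, $\mathcal C$-tightness and Lemma \ref{L:HK}(i) and (ii) give $\lim_{\eps\to0}\limsup_n\E\|w^D\|_{\eps,K}=0$.

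Let $w^{D,\tau}$ be the killed field of the noise stopped at $\tau$. It equals $w^D$ up to time $\tau$ and then evolves by the contraction semigroup $P^D$. By \eqref{tau}, it also satisfies $\lim_{\eps\to0}\limsup_n\E\|w^{D,\tau}\|_{\eps,K}=0$.

After time $\tau$, continue the count of upward jumps at each $y\in K_n$ by a new independent Poisson process of rate $\theta M_yq_y$, and keep all other counts stopped. By \eqref{ratelower}, Lemma \ref{L:thin}(ii) applies, with the rates $\theta M_yq_y$ for these processes and the rate $0$ for the others. It gives
\[
\E\|\Pi^D\|_{\eps,K}\le\E\|w^{D,\tau}\|_{\eps,K}+\P(\tau\le\eps)\,\E\|\Pi^D\|_{\eps,K},
\]
where the last term bounds the contribution of the new Poisson processes. All these expectations are finite, so for small $\eps$ the last term can be absorbed on the left. For small $\eps$ we also have $\P_x(\tau_D\le\eps)\le1/2$ on $K_n$, and then (F1) and (F3) give $\|\Pi\|_\eps\le2\|\Pi^D\|_{\eps,K}$. Therefore
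\[
\lim_{\eps\to0}\limsup_n\E\|\Pi\|_\eps=0 .
\]
Proposition \ref{P:PG}(i) yields \eqref{G} for this $K$. A finite covering gives \eqref{G} for all compact sets.

\medskip\noindent
{\bf Conditions (a) and (b).} Return to the unconditioned processes. The sequence $(\beta_n,\gamma_n)$ is vaguely relatively compact. By Section \ref{SS:limit}, each of its limit points satisfies \eqref{kato}, and $u$ solves the corresponding equation. By \eqref{hetero} and Lemma \ref{L:ident} in the Appendix, there is only one limit point. This completes the proof of Theorem \ref{T2}. \qed

\section{Proof of Theorem \ref{T1}}\label{S:Pf1}

On a graph, $u^n\Rightarrow u$ is equivalent to convergence in distribution in $D([0,\infty),\mathcal C_{[0,1]}(\Gamma))$ to a continuous limit, by the Arzel\`a--Ascoli theorem. Any limit in this space is continuous. Indeed, a jump changes the value at one deme and not at its neighbours, so compact containment forces the jumps to vanish locally uniformly. By Lemma \ref{L:inv} and Theorem \ref{T2}, it remains to prove, under (b), that (c) implies \eqref{G}, and that \eqref{G} implies (c) for comparable meshes.

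\subsection{Reduction to one segment}

Let $\Sigma$ be a short segment, small enough that $d(x,y)=|x-y|$ on it. Let $1/L$ be the mesh of its edge, and put
\[
j^*=\lfloor\log_2L\rfloor,\qquad a_j(x)=\gamma_n\big(\Sigma\cap B(x,2^{-j})\big)^{1/2}.
\]
Condition (c) is equivalent to the requirement that, for all such $\Sigma$,
\begin{equation}\label{dyadic}
\lim_{i\to\infty}\limsup_n\max_{x\in\Sigma_n}\sum_{j=i}^{j^*}a_j(x)=0 .
\end{equation}
Indeed, (c) implies \eqref{dyadic} by comparing the sum with the integral. For the converse, cover a neighbourhood of $K$ by finitely many segments $\Sigma$. If $x'$ is the deme of $\Sigma$ nearest to a deme $x$, then $B(x,r)\cap\Sigma_n\subset B(x',2r)$. Moreover, $B(x,r)\cap\Sigma_n$ is empty for $r<1/L$ unless $x$ lies on the same edge as $\Sigma$. Subadditivity of the square root now gives (c).

Condition \eqref{G} can also be checked one segment at a time. So fix $\Sigma$, and let $G=G^{n,\Sigma}$ and $s_k=4^{-2^k}$.

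\subsection{Upper bound}

Assume \eqref{dyadic}. Define $k^*$ by $2^{k^*}\le j^*<2^{k^*+1}$. Put $W_k=(s_{k+1},s_k]$ for $k<k^*$, and $W_{k^*}=[0,s_{k^*}]$. Let $G^k_t(x)$ be the part of the integral defining $G_t(x)$ in which $t-s\in W_k$. For $t\le s_{k_0}$ we have $G_t=\sum_{k=k_0}^{k^*}G^k_t$.

Let $\Delta=2^{2^{k+1}}$. On $W_k$ we have $\Delta^{-1}\le\rho_s\le2^{-2^k}$, and $\int_{W_k}\rho_s^{-2}\,ds\le C2^k$. Use the first bound in \eqref{edgeupper}, separating the demes within distance $2^{-2^{k-1}}$ of $x$ from the others. For $x\in\Sigma_n$ this gives
\[
\Var G^k_t(x)\le C\,2^k\,\zeta_k(x)^2,\qquad\text{where }\zeta_k(x)=a_{2^{k-1}}(x)+2^{-2^k}.
\]
We also have
\[
\Var\big(G^k_t(x)-G^k_{t'}(x')\big)\le C\Delta^3\big(|t-t'|+|x-x'|\big).
\]
For the time increment, use $p_s\le C\Delta$ and $|\partial_sp_s|\le C\Delta/s$ on $W_k$. For the space increment, use the last bound in \eqref{edgeupper} if $k<k^*$. If $k=k^*$, use $p_s\le L\le\Delta$ and the fact that distinct demes are at least $1/L$ apart.

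Regard $1/\zeta_k(x)\in(0,\Delta]$ as a third parameter. Then the process $G^k_t(x)/\zeta_k(x)$ on $[0,1]\times\Sigma_n$ has variance at most $C2^k$ and covering numbers at most $(2+C\Delta/\eta)^C$. Let $\Xi_k$ be the supremum of its absolute value. Dudley's bound gives $\E\,\Xi_k\le C2^k$. By concentration, $2^{-k}\Xi_k$ has sub-Gaussian fluctuations with variance proxy $C2^{-k}$. So $\E\sup_k2^{-k}\Xi_k\le C$.

Finally, use (F1) and the monotonicity of $a_j$ in $j$:
\[
\E\|G\|_{s_{k_0}}\le C\max_{x\in\Sigma_n}\sum_{k=k_0}^{k^*}2^k\zeta_k(x)\le C\max_{x\in\Sigma_n}\sum_{j=2^{k_0-2}}^{j^*}a_j(x)+C\sum_{k\ge k_0}2^{k-2^k}.
\]
Letting $n\to\infty$ and then $k_0\to\infty$ proves \eqref{G}.

\subsection{Lower bound}

Assume \eqref{G} and comparable meshes. Fix $x\in\Sigma_n$ and a large $k_0$, and put $\eps=\sqrt{s_{k_0}}$ and $\sigma_k^2=\Var G_{s_k}(x)$. Let $\pi$ be a majorizing measure for the process $(G_t(x))_{t\le\eps}$.

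The noise between times $t$ and $t'$ enters only the later of $G_t(x)$ and $G_{t'}(x)$. So for $\eta<\sigma_k$, the ball of radius $\eta$ about $t$ in the canonical metric lies in $[t-s_k,t+s_k]$. For $k\ge k_0$, the average of $\pi([t-s_k,t+s_k])$ over $t\in[0,\eps]$ is at most $2\sqrt{s_k}$. So this mass is at most $4\sqrt{s_k}$ for at least half of the values of $t$. Averaging the majorizing measure bound over $t$ gives
\[
\sum_{k\ge k_0}2^{k/2}(\sigma_k-\sigma_{k+1})\le C\,\E\|G\|_\eps .
\]
Summation by parts turns this into $\sum_{k\ge k_0}2^{k/2}\sigma_k\le C\,\E\|G\|_\eps$.

If $k\ge k_0$ and $2^{k+2}\le j^*$, then \eqref{edgelower} applies for $s\in(s_{k+1},s_k]$ and $|x-y|\le2^{-2^{k+2}}$. It gives $\sigma_k^2\ge c_12^ka_{2^{k+2}}(x)^2$. Therefore
\[
\sum_{j=2^{k_0+2}}^{j^*}a_j(x)\le\sum_{k\ge k_0:\ 2^{k+2}\le j^*}2^{k+2}a_{2^{k+2}}(x)\le C\,\E\|G\|_\eps .
\]
This proves \eqref{dyadic} and completes the proof of Theorem \ref{T1}. \qed

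\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{C1}]
Conditions (b) and (c) imply \eqref{dini} by Fatou's lemma. Conversely, assume \eqref{dini}, so that $\gamma$ has no atoms. Take any discretization satisfying Assumption \ref{A:disc}, and partition $\Gamma$ into cells $I_x\ni x$ of diameter at most $4m_n(x)$. Set
\[
b_n(x,y)=\beta(I_x)\1_{\{y=x\}},\qquad M_n(x)=\Big\lceil\frac{2m_n(x)c_n(x)}{\gamma(I_x)+m_n(x)^2}\Big\rceil .
\]
Then $M_n\to\infty$ locally uniformly. So (a) and (b) hold, and every $f_0$ is a limit of admissible initial conditions. On compact sets and for $m_n(x)\le r\le\delta$ we have $\gamma_n(B(x,r))\le\gamma(B(x,5r))+Cr$, which gives (c). A solution exists by Theorem \ref{T1}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
We check \eqref{G} for $G=G^{n,S}$, using $\gamma_n\le Cm_n$. Let $\phi=\int_0^{2t}(p_s(x,\cdot)-p_s(x',\cdot))\,ds$. The spectral theorem gives $\cE(\phi)\le\phi(x)-\phi(x')$, and hence $\phi(x)-\phi(x')\le R(x,x')$. Therefore
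\[
\Var\big(G_t(x)-G_t(x')\big)\le C\big(\phi(x)-\phi(x')\big)\le CR(x,x').
\]
The spectral theorem and \eqref{green} also give
\[
\Var\big(G_{t+\delta}(x)-G_t(x)\big)\le C\int_0^\delta p_s(x,x)\,ds\le C\big(r+\delta/\psi(r)\big).
\]
The set $V_n$ is covered by at most $C/\psi(r)$ resistance balls of radius $2r$. So the covering number of $[0,1]\times V_n$ at scale $C\sqrt r$ is at most $C/(r\psi(r)^2)$. The canonical diameter of $[0,\eps]\times V_n$ tends to $0$ with $\eps$, uniformly in $n$. Dudley's bound gives \eqref{G}, and Theorem \ref{T2} applies.
\end{proof}

\section{Appendix}

\subsection{Duality and identification of the coefficients}

The argument adapts Shiga's duality \cite{Shiga,AT} to singular coefficients.

\medskip\noindent
{\bf The additive functionals.} We use the following theorem of Dynkin \cite[Theorem 6.6]{Dynkin}. If functions $\chi_t\ge0$ satisfy $\chi_{t+s}=\chi_t+P_t\chi_s$ and $\sup_x\chi_t(x)\to0$ as $t\to0$, then $\int_0^th^{-1}\chi_h(X_s)\,ds$ converges in $L^2$, as $h\to0$, to a continuous additive functional with mean $\chi_t$.

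Suppose first that $\beta$ and $\gamma$ have compact support. By \eqref{kato} and the Cauchy--Schwarz inequality, the theorem applies to $\int_0^t\!\int p_s(x,y)\beta(dy)ds$ and, for the pair process, to $\int_0^t\!\int p_s(x,y)p_s(x',y)\gamma(dy)ds$. The approximation gives \eqref{revuz} for continuous $\phi$ with compact support in $\{s>0\}$, and hence for all $\phi\ge0$. For general measures, sum over a locally finite partition of $F$. The sums are finite and continuous because paths are relatively compact on bounded time intervals.

\medskip\noindent
{\bf A martingale.} Let $u$ be a solution, possibly with a random initial condition. For $\bx=(x_1,\dots,x_k)$ put $H(t,\bx)=\E\prod_i(1-u_t(x_i))$. This function is continuous. Write $\bx^{+i}$ for $\bx$ with $x_i$ repeated, and $\bx^{-j}$ for $\bx$ with $x_j$ deleted. Let $\bX$ consist of $k$ independent copies of $X$, with functionals $A^i$ and $\Lambda^{ij}$. Define
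\begin{align*}
\mathcal M_s=H(t-s,\bX_s)&+\sum_i\int_0^s\big[H(t-a,\bX_a^{+i})-H(t-a,\bX_a)\big]\,dA^i_a\\
&+\sum_{i<j}\int_0^s\big[H(t-a,\bX_a^{-j})-H(t-a,\bX_a)\big]\,d\Lambda^{ij}_a .
\end{align*}
Apply It\^o's formula to $\prod_i(1-P_{t-s}u_s(x_i))$, take expectations and let $s\uparrow t$. By Definition \ref{D:sol} and \eqref{revuz}, the result is $\E_\bx\mathcal M_t=H(t,\bx)$. Each integral has a constant sign, and it has finite mean by \eqref{energy} applied to the submartingales $P_{t-s}u_s(x_i)$. Since the identity holds for all $(t,\bx)$, the Markov property of $\bX$ shows that $\mathcal M$ is a martingale.

\begin{proof}[Proof of Lemma \ref{L:dual}]
Let $\Theta=\sum_iA^i+\sum_{i<j}\Lambda^{ij}$. Integration by parts shows that $H(t,\bx)+\int_0^se^{-\Theta}d\mathcal M$ equals
\[
e^{-\Theta_s}H(t-s,\bX_s)+\int_0^se^{-\Theta_a}\Big[\sum_iH(t-a,\bX^{+i}_a)\,dA^i_a+\sum_{i<j}H(t-a,\bX_a^{-j})\,d\Lambda^{ij}_a\Big].
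\]
This local martingale takes values in $[0,1]$, so it is a martingale. Let $T_l$ be the time of the $l$-th event of the dual. Taking expectations at $s=t$ gives
\[
H(t,\bx)=\E\,H\big(t-t\wedge T_l,\ \bx(t\wedge T_l)\big)
\]
for $l=1$, and by iteration for all $l$. If the dual is non-explosive, letting $l\to\infty$ proves the duality formula.

The same argument applies to $u_{s+\cdot}$ conditioned on any event of positive probability observed by time $s$. So $u$ is a Markov process whose transition probabilities are determined by the dual, and its law is unique.

Under \eqref{khas}, Khas'minskii's lemma and the Markov property give $\sup_x\E_xe^{A_t}<\infty$ for all $t$. The quantity $\E_xe^{A_t}$ is the expected number of descendants of one particle when merging is suppressed. So there are finitely many splittings in finite time, and hence finitely many mergers.
\end{proof}

\begin{lemma}\label{L:ident}
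Suppose that $u$ solves \eqref{spde} for two pairs $(\beta,\gamma)$ and $(\beta',\gamma')$ that satisfy \eqref{kato}. Suppose that for each $x_0\in F$ there is a time $t_0$ satisfying \eqref{hetero}. Then $\beta=\beta'$ and $\gamma=\gamma'$.
\end{lemma}

\begin{proof}
Let $g(s,y)=\E[u_s(1-u_s)(y)]$. The two versions of the martingale $\mathcal M$ differ by a continuous process of finite variation, so they coincide. For $k=1$, \eqref{revuz} then shows that the measures $g(t-a,y)\,p_a(x_0,y)\,\beta(dy)\,da$ and $g(t-a,y)\,p_a(x_0,y)\,\beta'(dy)\,da$ are equal. Take $t>t_0$. The common factor is continuous and positive near $(a,y)=(t-t_0,x_0)$, so $\beta=\beta'$ near $x_0$. Hence $\beta=\beta'$.

For $k=2$ the splitting terms now cancel. The same argument, with the factor $g(t-a,y)\,p_a(x_0,y)^2$, gives $\gamma=\gamma'$.
\end{proof}

\subsection{Open problems}

\begin{problem}[Explosion]
On a non-compact space, the only gap between our sufficient and necessary conditions is the non-explosion of the dual. It is used only for uniqueness, and we have not shown that it is necessary. Does convergence for all locally uniformly convergent initial data imply it?
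\end{problem}

\begin{problem}[Non-reversible migration]
The proof of Proposition \ref{P:PG} uses reversibility and (N2) through the estimates of Lemma \ref{L:HK}. Does the proposition hold for arbitrary migration chains?
\end{problem}

\end{document}
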